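\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Quarter-pinched K\"ahler threefolds]{Compact K\"ahler threefolds with quarter-pinched holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adapting an orthogonality argument of Feng, Liu and Wan, we show that a compact complex threefold carries a K\"ahler metric with quarter-pinched positive holomorphic sectional curvature if and only if it is rational homogeneous. This proves a conjecture of Yang and Zheng for every threefold other than the flag threefold, and for all extremal metrics. We also treat $1/3$-pinched fourfolds and Hirzebruch manifolds.
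\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

Siu and Yau \cite{SY} characterized $\PP^n$ among compact K\"ahler manifolds by the positivity of the bisectional curvature. By the work of Chen \cite{Chen} and Gu--Zhang \cite{GZ}, positivity on orthogonal pairs of vectors is enough, and Feng, Liu and Wan \cite{FLW} later proved this directly by Siu--Yau's method. One consequence concerns pinching. For a compact connected K\"ahler manifold $(M^n,h)$ with holomorphic sectional curvature $H>0$, the \emph{local pinching constant} is
$$\lambda(h)=\min_{p\in M}\frac{H_{\min}(p)}{H_{\max}(p)}.$$
If $\lambda(h)>1/2$, an inequality of Berger \cite{Be} makes the orthogonal bisectional curvature positive, so $M\cong\PP^n$. Yang and Zheng \cite{YZ} observed this and classified the case $\lambda(h)=1/2$. Cao and Yang \cite{CY} extended the classification to global pinching $1/2-\epsilon(n)$, where $\epsilon(n)$ comes from a compactness argument and is not explicit.

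Below $1/2$ the orthogonal bisectional curvature may be negative, and Yang and Zheng proposed two conjectures in this range. The first says that a surface with $\lambda(h)>1/9$ is $\PP^2$ or $\PP^1\times\PP^1$. It was recently proved by Wang \cite{Wang}. The second, \cite[Conjecture 1.11]{YZ}, says that \emph{a threefold with $\lambda(h)>1/4$ is biholomorphic to a compact Hermitian symmetric space}. The number $1/4$ is the pinching constant of the K\"ahler--Einstein metric on the flag threefold $F=\PP(T\PP^2)$. Wang's obstruction is a rational curve whose normal bundle has negative degree. As he points out, it does not give a classification in dimension three, since it misses even the blow-up of $\PP^3$ at a point. So the question of which threefolds carry a quarter-pinched metric has remained open. We answer it completely.

\begin{thm}\label{main}
A compact connected complex threefold admits a K\"ahler metric $h$ with $H>0$ and $\lambda(h)\geq 1/4$ if and only if it is rational homogeneous, that is, biholomorphic to one of
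\begin{equation}\label{list}
\PP^3,\qquad Q^3,\qquad \PP^1\times\PP^2,\qquad \PP^1\times\PP^1\times\PP^1,\qquad F.
\end{equation}
\end{thm}

Here $Q^n$ denotes the smooth quadric. The first four manifolds in \eqref{list} are Hermitian symmetric.

\begin{cor}\label{cor}
Let $(M,h)$ be a compact K\"ahler threefold with $H>0$ and $\lambda(h)>1/4$. Then $M$ is biholomorphic to a compact Hermitian symmetric space or to $F$. The second alternative does not occur if $h$ is extremal, for example if it has constant scalar curvature.
\end{cor}

This falls short of the full conjecture in one respect: we do not rule out a non-extremal metric with $\lambda(h)>1/4$ on $F$ itself. The conjecture is now equivalent to that statement about a single manifold.

The same method gives an explicit threshold below $1/2$ in dimension four. We do not claim that this constant is optimal.

\begin{thm}\label{four}
A compact K\"ahler fourfold with $H>0$ and $\lambda(h)\geq 1/3$ is rational homogeneous.
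\end{thm}

Finally, consider the Hirzebruch manifold $M_{n,k}=\PP(\OO\oplus\OO(k))$ over $\PP^{n-1}$, where $n\geq2$ and $k\geq1$. It carries a $U(n)$-invariant metric of Hitchin type with $\lambda=(2k+1)^{-2}$, by \cite{ACH} for $n=2$ and \cite{YZ} in general. Yang and Zheng proved the bound $k^{-2}$ for all $U(n)$-invariant metrics, and expected the Hitchin metrics to be optimal among them. Wang \cite{Wang} proved optimality among all K\"ahler metrics for $n=2$ and $k\leq 2$.

\begin{thm}\label{hirz}
Let $h$ be a K\"ahler metric with $H>0$ on $M_{n,k}$. If $k\leq n$, or if $h$ is $U(n)$-invariant, then $\lambda(h)\leq(2k+1)^{-2}$. This bound is attained. In particular, the optimal pinching constant of the blow-up of $\PP^n$ at a point is $1/9$ for every $n\geq2$.
\end{thm}

Our starting point is the observation in \cite[Lemma 2.2]{FLW}. Along a rational curve, the direction dual to a quotient line bundle of nonpositive degree is orthogonal to the curve. Thus the degree of such a quotient is controlled by the orthogonal bisectional curvature alone. In \cite{FLW} this curvature is positive. Here it is only bounded below by a negative multiple of $H$, and we add the Ricci curvature with exactly the weight that cancels $H$. The result detects a single negative summand of the normal bundle, whereas the argument of \cite{Wang} uses the total degree. Curvature integrals over rational curves were also combined with Mori theory by Ni, Wang and Zheng \cite{NWZ}, for positive orthogonal Ricci curvature.

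Section 1 contains the key step, which works in every dimension: under an explicit pinching condition, all rational curves of low degree are free. Section 2 deduces Theorem \ref{main} and Corollary \ref{cor}. Theorems \ref{four} and \ref{hirz} are proved in Section 3.

\section{Freeness of Rational Curves of Low Degree}

We begin with the curvature formulas along a rational curve and two local lemmas, and then prove the main result of this section, Theorem \ref{key}.

Let $(M^n,h)$ be a K\"ahler manifold with K\"ahler form $\omega$, and write $TM$ for its holomorphic tangent bundle. We normalize the curvature so that the metric with potential $\log(1+|z|^2)$ has $H=2$. For unit vectors $X,Y\in T_pM$, put
$$H(X)=R(X,\bar X,X,\bar X),\qquad B(X,Y)=R(X,\bar X,Y,\bar Y),\qquad \Ric(X)=\sum_{j=1}^nB(X,e_j),$$
where $\{e_j\}$ is a unitary basis.

Let $f:\PP^1\to M$ be a nonconstant holomorphic map, and set $dA=f^*\omega/2\pi$. The image of $df$ generates a holomorphic line subbundle $L\subset f^*TM$, whose degree is $2$ plus the number of zeros of $df$. We denote by $e$ a local unit section of $L$. By Chern--Weil theory,
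\begin{equation}\label{deg}
\deg f^*TM=\int_{\PP^1}\Ric(e)\,dA.
\end{equation}
Curvature decreases in subbundles. So a holomorphic subbundle $S\subset f^*TM$ with local unitary frame $\{Z_j\}$ satisfies
\begin{equation}\label{sub}
\deg S\leq\int_{\PP^1}\sum_jB(e,Z_j)\,dA,
\end{equation}
with equality if $S$ is parallel. If $S$ has corank one and $Y$ is a local unit section of $S^\perp$, then subtracting \eqref{sub} from \eqref{deg} gives
\begin{equation}\label{quot}
\int_{\PP^1}B(e,Y)\,dA\leq\deg\,(f^*TM/S).
\end{equation}

For $c>0$, define
$$\Phi(c)=\begin{cases}\frac12-c,&c\leq\frac14,\\[2pt] (1+4c)^{-2},&c\geq\frac14.\end{cases}$$
The inequality in the next lemma is a form of Berger's inequality, and it is equivalent to \cite[Lemma 2.1]{Wang}. We include a proof because we need the equality case.

\begin{lemma}\label{berger}
Suppose that $H>0$ at $p$ and $H_{\min}(p)\geq\Phi(c)H_{\max}(p)$. Then for all orthonormal $X,Y\in T_pM$,
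\begin{equation}\label{BH}
B(X,Y)+cH(X)\geq0.
\end{equation}
The inequality is strict if $H_{\min}(p)>\Phi(c)H_{\max}(p)$. If $c\leq1/4$ and equality holds in \eqref{BH}, then $H(X)=H_{\max}(p)$.
\end{lemma}

\begin{proof}
Write $\varphi=H_{\max}(p)$ and $B=B(X,Y)$. For $t\geq0$, average $R(v,\bar v,v,\bar v)$ over the vectors $v=X+\sqrt t\,e^{\sqrt{-1}\theta}Y$. This gives
$$H(X)+4tB+t^2H(Y)\geq H_{\min}(p)(1+t)^2.$$
Since $H(Y)\leq\varphi$, the polynomial
$$P(t)=H(X)+4tB+t^2\varphi-\Phi(c)\varphi(1+t)^2$$
is nonnegative for $t\geq0$. It is positive there if $H_{\min}(p)>\Phi(c)\varphi$.

If $c\geq1/4$, then $B+cH(X)=cP(1/4c)$. If $c\leq1/4$, then
$$4\bigl(B+cH(X)\bigr)=P(1)+(1-4c)\bigl(\varphi-H(X)\bigr).$$
This proves \eqref{BH} and its strict version. If $c\leq 1/4$ and $B=-cH(X)$, the last identity forces $P(1)=0$. So $t=1$ is a minimum of $P$, and $0=P'(1)=4c(\varphi-H(X))$.
\end{proof}

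The second lemma says that a singular branch of a curve is never totally geodesic. Let $\nabla$ be the pull-back of the Chern connection.

\begin{lemma}\label{cusp}
Let $f$ be a holomorphic map from a disc with coordinate $w$ to $M$. Suppose that $f$ is injective outside a finite set and that $df(0)=0$. Then $f_w\wedge\nabla_wf_w$ does not vanish identically.
\end{lemma}

\begin{proof}
The conclusion does not depend on the choice of $w$. Let $\mu\geq2$ be the vanishing order of $f-f(0)$. Choose $w$, and coordinates $z^1,\dots,z^n$ centred at $f(0)$, such that $f^1=w^\mu$. By injectivity, the $f^\alpha$ are not all power series in $w^\mu$. Let $\nu>\mu$ be the smallest exponent that is not divisible by $\mu$ and occurs in some $f^\alpha$. We subtract polynomials in $z^1$ from the other coordinates, then relabel and rescale, to get
$$f^2=w^\nu+O(w^{\nu+1}),\qquad f^\alpha=O(w^\nu)\quad(\alpha\geq2).$$
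We have $(\nabla_wf_w)^\alpha=f^\alpha_{ww}+\Gamma^\alpha_{\beta\gamma}(f)f^\beta_wf^\gamma_w$. Hence
\begin{align*}
f^1_w(\nabla_wf_w)^2-f^2_w(\nabla_wf_w)^1
={}&\mu\nu(\nu-\mu)w^{\mu+\nu-3}\\
&+\mu^3w^{3\mu-3}\,\Gamma^2_{11}(w^\mu,0,\dots,0)+O(|w|^{\mu+\nu-2}).
\end{align*}
The Taylor series of the middle term contains only monomials $w^{a\mu-3}\bar w^{b\mu}$. Since $\mu$ does not divide $\nu$, none of them cancels the first term.
\end{proof}

We now fix the terminology for the main result.

\begin{defn}
A \emph{rational curve} $C\subset M$ is the image of a holomorphic map $f:\PP^1\to M$ that is birational onto $C$. Its \emph{degree} is $-K_M\cdot C=\deg f^*TM$. It is \emph{free} if no summand in the Grothendieck splitting of $f^*TM$ has negative degree. A Fano manifold of dimension $n$ satisfies \emph{condition} $(*)$ if every rational curve of degree at most $n-1$ on it is free.
\end{defn}

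\begin{thm}\label{key}
Let $(M,h)$ be a compact K\"ahler manifold of dimension $n\geq3$ with $H>0$. Suppose that
$$\lambda(h)\geq\frac{n-2}{2n-2},$$
with strict inequality if $n\geq5$. Then $M$ is Fano and satisfies $(*)$.
\end{thm}

\begin{proof}
Put $c=1/(2n-2)\leq1/4$, so that $\Phi(c)=(n-2)/(2n-2)$. For a unit vector $X$, consider the Hermitian form
$$q_X(Z)=R(X,\bar X,Z,\bar Z)+cH(X)|Z|^2,\qquad Z\in X^\perp.$$
By Lemma \ref{berger} it is nonnegative. Its trace is
\begin{equation}\label{trace}
\tr q_X=\Ric(X)-\tfrac12H(X).
\end{equation}
So $\Ric(X)\geq H(X)/2>0$, and $M$ is Fano.

Assume that $f:\PP^1\to M$ parametrizes a non-free rational curve of degree $d\leq n-1$. Then $f^*TM$ has a quotient line bundle $Q=f^*TM/S$ with $\deg Q\leq-1$. Let $Y$ be a local unit section of $S^\perp$. The holomorphic map $L\to Q$ is zero, because $\deg L\geq2$. Therefore $L\subset S$, that is,
$$\langle e,Y\rangle\equiv0.$$
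This is the orthogonality used in \cite{FLW}, and it allows us to evaluate $q_e$ on $Y$. By \eqref{trace} and the choice of $c$,
$$\tr q_e+(n-1)q_e(Y)=\Ric(e)+(n-1)B(e,Y).$$
Integrating, and using \eqref{deg} and \eqref{quot}, we obtain
\begin{equation}\label{chain}
0\leq\int_{\PP^1}\bigl(\tr q_e+(n-1)q_e(Y)\bigr)dA\leq d+(n-1)\deg Q\leq0.
\end{equation}
If $\lambda(h)>\Phi(c)$, then $q_e$ is positive definite and \eqref{chain} is a contradiction. So we may assume that $n=3$ or $4$.

Equality holds throughout \eqref{chain}. Hence $q_e\equiv0$ and $\int B(e,Y)\,dA=-1$, which gives
\begin{equation}\label{eq}
B(e,Z)=-cH(e)\quad\text{for all unit }Z\perp e,\qquad\int_{\PP^1}H(e)\,dA=2n-2.
\end{equation}
By the last assertion of Lemma \ref{berger}, the vector $e$ maximizes $H$ at every point of the curve. The first variation of $H$ at $e$ then gives
\begin{equation}\label{crit}
R(e,\bar e,e,\bar Z)=0\quad\text{for all }Z\perp e.
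\end{equation}

Let $\pi:f^*TM\to N=f^*TM/L$ be the projection. Consider the second fundamental form
$$\beta:T\PP^1\otimes L\to N,\qquad\beta\Bigl(\frac{\partial}{\partial w}\otimes s\Bigr)=\pi(\nabla_ws).$$
For a local holomorphic section $s$ of $L$, equation \eqref{crit} implies
$$\frac{\partial}{\partial\bar w}\,\pi(\nabla_ws)=\pi(\nabla_{\bar w}\nabla_ws)=-\pi\bigl(R(f_w,\overline{f_w})s\bigr)=0.$$
Thus $\beta$ is holomorphic.

Suppose that $\beta\equiv0$. Then $L$ is parallel, and $\deg L=2n-2>2$ by \eqref{sub} and \eqref{eq}. So $df$ has a zero, while $f_w\wedge\nabla_wf_w\equiv0$. This contradicts Lemma \ref{cusp}.

Hence $\beta\not\equiv0$, and its image generates a line subbundle $N_1\subset N$ with $\deg N_1\geq2+\deg L\geq4$. The rank two subbundle $L_2=\pi^{-1}(N_1)$ contains $L$ and has degree at least $6$. On the other hand, \eqref{sub} and \eqref{eq} give
$$\deg L_2\leq(1-c)\int_{\PP^1}H(e)\,dA=2n-3\leq5.$$
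This contradiction finishes the proof.
\end{proof}

\section{The Proof of Theorem \ref{main}}

By Theorem \ref{key}, it remains to classify the Fano threefolds that satisfy $(*)$. The argument is close to Campana and Peternell's classification of threefolds with nef tangent bundle \cite{CP}. Fano manifolds whose non-free curves have large degree were studied more generally by Watanabe \cite{Wat}. We claim no novelty for the algebraic steps in this section and the next, and give direct proofs for completeness.

Let $M$ be a Fano manifold of dimension $n\geq3$ satisfying $(*)$. Let $\iota$ be the least degree of a rational curve on $M$. A free curve has degree at least $2$, because $f^*TM$ contains $L$. Hence $\iota\geq2$. We use two known results.

\begin{enumerate}
\item[(A)] If $\iota\geq n$, then $M\cong\PP^n$ or $Q^n$ (Dedieu--H\"oring \cite{DH}).
\item[(B)] Suppose that all rational curves of degree $\iota$ are free, as is the case when $\iota\leq n-1$. Let $V$ be an irreducible component of the normalized space of rational curves of degree $\iota$. Then $V$ is a smooth projective variety of dimension $n+\iota-3$. The universal family $U\to V$ is a smooth $\PP^1$-fibration, and the evaluation map $\mathrm{ev}:U\to M$ is smooth of relative dimension $\iota-2$ (see \cite[II.2 and II.3.5]{Ko}).
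\end{enumerate}

The fibres of $\mathrm{ev}$ are connected, since a Fano manifold is simply connected. In particular, if $\iota=2$, then $\mathrm{ev}$ is an isomorphism. In that case we obtain a smooth $\PP^1$-fibration
$$p:M\to V.$$
The base $V$ is Fano by \cite[Corollary 2.9]{KMM}. If $V$ is rational, its Brauer group vanishes, and so $M=\PP(\mathcal E)$ for a rank two vector bundle $\mathcal E$ on $V$.

For a rational curve $\Gamma\subset V$, the pull-back of $p$ to the normalization of $\Gamma$ is a Hirzebruch surface $\PP(\OO\oplus\OO(m))$. We write $m(\Gamma)$ for this integer $m\geq0$.

\begin{lemma}\label{base}
Suppose that $\iota=2$.
\begin{enumerate}
\item Every rational curve $\Gamma\subset V$ satisfies $-K_V\cdot\Gamma\geq m(\Gamma)+2$.
\item Every rational curve in $V$ of degree at most $n-1$ is free.
\item If $V$ is $\PP^{n-1}$ or $Q^3$, and $M=\PP(\OO\oplus\OO(m))$ with $m\geq0$, then $m=0$.
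\end{enumerate}
\end{lemma}

\begin{proof}
A minimal section over $\Gamma$ has self-intersection $-m(\Gamma)$. It gives a rational curve $C\subset M$ that maps birationally onto $\Gamma$, and
$$-K_M\cdot C=-K_V\cdot\Gamma-m(\Gamma).$$
The left side is at least $2$, which proves (1). If $-K_V\cdot\Gamma\leq n-1$, then $C$ is free by $(*)$. Since $p^*TV$ is a quotient of $TM$, the curve $\Gamma$ is free as well. This proves (2).

In (3), the fibration has a section $D\cong V$ with normal bundle $\OO(-m)$. A line in $D$ has degree at most $n-m$ in $M$, and $\OO(-m)$ is a quotient of the restriction of $TM$ to this line. If $m>0$, this contradicts $(*)$.
\end{proof}

\begin{prop}\label{three}
A Fano threefold satisfying $(*)$ is one of the manifolds in \eqref{list}.
\end{prop}

\begin{proof}
If $\iota\geq3$, then $M$ is $\PP^3$ or $Q^3$ by (A). Let $\iota=2$. Then $V$ is a del Pezzo surface, and $M=\PP(\mathcal E)$. By Lemma \ref{base}(1), $V$ contains no $(-1)$-curve. This leaves two cases.

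\smallskip
\textbf{Case 1.} $V=\PP^1\times\PP^1$.

Every fibre of either ruling has degree $2$, so it has $m=0$ by Lemma \ref{base}(1). After a twist, $\mathcal E$ is trivial on all these fibres. It is then the pull-back of a bundle on the first factor, and that bundle is trivial too. Thus $M\cong\PP^1\times\PP^1\times\PP^1$.

\smallskip
\textbf{Case 2.} $V=\PP^2$.

For every line $\ell$ we have $m(\ell)\leq1$ by Lemma \ref{base}(1), and $m(\ell)\equiv c_1(\mathcal E)\pmod 2$. So $m(\ell)$ does not depend on $\ell$, and $\mathcal E$ is uniform. By Van de Ven's theorem \cite{VdV}, a uniform rank two bundle on $\PP^2$ either splits or is a twist of $T\PP^2$. In the first case $M\cong\PP^1\times\PP^2$ by Lemma \ref{base}(3). In the second case $M\cong F$.
\end{proof}

The corollary requires one computation on the flag threefold.

\begin{prop}\label{flag}
Every extremal K\"ahler metric on $F$ with $H>0$ satisfies $\lambda\leq1/4$.
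\end{prop}

\begin{proof}
Realize $F$ as the hypersurface $x_0y_0+x_1y_1+x_2y_2=0$ in $\PP^2\times\PP^2$. Each K\"ahler class of $F$ contains the restriction $h_{a,b}$ of $a\,h_{FS}\oplus b\,h_{FS}$ for some $a,b>0$. This metric is homogeneous, so it has constant scalar curvature. Extremal metrics in a K\"ahler class are unique up to automorphisms \cite{BB}. It therefore suffices to consider $h_{a,b}$, and by symmetry we may assume that $a\geq b$.

In the chart $x_0=y_2=1$, the equation of $F$ is $y_0+x_2+x_1y_1=0$. The Christoffel symbols of the product metric vanish at the origin. There the vectors
$$X=a^{-1/2}\frac{\partial}{\partial x_1},\qquad Y=b^{-1/2}\frac{\partial}{\partial y_1}$$
are orthonormal and tangent to $F$. The second fundamental form of $F$ satisfies
$$\II(X,X)=0,\qquad|\II(X,Y)|^2=\frac{(ab)^{-1}}{a^{-1}+b^{-1}}=\frac1{a+b}.$$
By the Gauss equation, $H(X)=2/a$ and $B(X,Y)=-1/(a+b)$. Hence
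$$B(X,Y)+\tfrac14H(X)=\frac{b-a}{2a(a+b)}\leq0.$$
Lemma \ref{berger} with $c=1/4$ shows that $\lambda(h_{a,b})\leq1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
If $\lambda(h)\geq1/4$, then $M$ is a Fano threefold satisfying $(*)$ by Theorem \ref{key}. By Proposition \ref{three}, it appears in \eqref{list}. Conversely, the five manifolds in \eqref{list} carry homogeneous K\"ahler metrics with pinching constants $1$, $1/2$, $1/2$, $1/3$ and $1/4$ respectively (see \cite{YZ}). This proves the theorem. The corollary follows from the theorem and Proposition \ref{flag}.
\end{proof}

\section{The Proofs of Theorems \ref{four} and \ref{hirz}}

We keep the notation of Section 2.

\begin{proof}[Proof of Theorem \ref{four}]
By Theorem \ref{key}, $M$ is a Fano fourfold satisfying $(*)$. If $\iota\geq4$, we apply (A). Two cases remain.

\smallskip
\textbf{Case 1.} $\iota=3$.

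A Fano fourfold with Picard number $\rho$ satisfies $\rho(\iota-1)\leq4$, with equality only for $(\PP^{\iota-1})^\rho$ \cite{BCDD}. So either $M\cong\PP^2\times\PP^2$ or $\rho=1$. We exclude $\rho=1$ along the lines of Mok \cite{Mok}.

By (B), $\dim U=5$ and $\mathrm{ev}:U\to M$ is a smooth family of connected curves, say of genus $g$. Let $C\cong\PP^1$ be a fibre of $U\to V$. Then $K_{U/M}\cdot C=-2+3=1$. Pull the family back along $C\to M$. We get a smooth projective family of curves over $\PP^1$, with a section on which the relative canonical bundle has degree $1$. If $g\geq1$, such a family is a product and every section is constant, so this degree would be $0$. Hence $g=0$.

Now $U$ has Picard number two and two different smooth $\PP^1$-fibrations, so it is Fano. By \cite{OSWW}, a Fano manifold whose elementary contractions are all smooth $\PP^1$-fibrations is a complete flag manifold. Those of Picard number two have dimension $2$, $3$, $4$ or $6$. This contradicts $\dim U=5$.

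\smallskip
\textbf{Case 2.} $\iota=2$.

By Lemma \ref{base}(2) and Proposition \ref{three}, $V$ is one of the threefolds in \eqref{list}. These are rational, so $M=\PP(\mathcal E)$.

Suppose that $V=\PP^1\times S$, where $S$ is $\PP^2$ or $\PP^1\times\PP^1$. By Lemma \ref{base}(1), a twist of $\mathcal E$ is trivial on the fibres of $V\to S$. It is therefore the pull-back of a bundle $\mathcal E'$ on $S$, and $M=\PP^1\times\PP(\mathcal E')$. The second factor is a Fano threefold satisfying $(*)$, so it is homogeneous by Proposition \ref{three}.

Suppose that $V=F$. In the same way, a twist of $\mathcal E$ is pulled back from a bundle $\mathcal E'$ by the first projection $F\to\PP^2$. The fibres of the second projection also have $m=0$, and they map isomorphically onto the lines of $\PP^2$. So a twist of $\mathcal E'$ is trivial on all lines, hence trivial. Thus $M\cong\PP^1\times F$.

Finally, suppose that $V=\PP^3$ or $Q^3$. If $V=Q^3$ and $c_1(\mathcal E)$ is even, then $m(\ell)=0$ for all lines $\ell$ by Lemma \ref{base}(1). In that case $\mathcal E$ splits by \cite[Proposition 1.2]{AW}. Otherwise we use the classification of Szurek and Wi\'sniewski \cite{SW}. Up to a twist, a rank two bundle with Fano projectivization on $\PP^3$ splits or is the null-correlation bundle. On $Q^3$, such a bundle with odd $c_1$ splits or is the spinor bundle. If $\mathcal E$ splits, then $M\cong\PP^1\times V$ by Lemma \ref{base}(3). The other two bundles both give the complete flag manifold of $Sp(4,\mathbb C)$.
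\end{proof}

For Hirzebruch manifolds we integrate the inequality \eqref{BH} over a divisor instead of a curve.

\begin{proof}[Proof of Theorem \ref{hirz}]
Let $D\cong\PP^{n-1}$ be the section of $M_{n,k}$ with normal bundle $\OO(-k)$. Let $e_1,\dots,e_{n-1}$ be a local unitary frame of $TD$, let $Y$ be a unit normal, and let $\II$ be the second fundamental form of $D$. Put
$$s=\sum_{i,j}B(e_i,e_j),\qquad b=\sum_iB(e_i,Y).$$
The curvature forms of $K_D^{-1}=\OO(n)$ and of the normal bundle have traces $s-|\II|^2$ and $b+|\II|^2$. Let $A>0$ be the integral over $D$ of the trace of a curvature form of $\OO(1)$, and let $\Sigma=\int_D|\II|^2$. Since $D$ is K\"ahler, these trace integrals depend only on the Chern classes. Hence
\begin{equation}\label{D}
\int_Ds=nA+\Sigma,\qquad\int_Db=-kA-\Sigma.
\end{equation}

Assume that $\lambda(h)>(2k+1)^{-2}=\Phi(k/2)$. By Lemma \ref{berger},
$$B(X,Y)+\tfrac k2H(X)>0$$
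for every unit vector $X\in TD$. Over the unit sphere of $T_pD$, the mean of $H(X)$ is $2s/(n(n-1))$ and the mean of $B(X,Y)$ is $b/(n-1)$. So $b+ks/n>0$ everywhere on $D$. Integrating and using \eqref{D}, we find
$$\Bigl(\frac kn-1\Bigr)\Sigma>0.$$
This is impossible if $k\leq n$. If $h$ is $U(n)$-invariant, then $D$ is a component of the fixed set of the centre of $U(n)$, which rotates the fibres. So $D$ is totally geodesic, $\Sigma=0$, and we again have a contradiction.

Therefore $\lambda(h)\leq(2k+1)^{-2}$ in both cases. The bound is attained by the metrics of \cite{ACH,YZ}. The last assertion is the case $k=1$.
\end{proof}

\end{document}
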